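\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{An elementary proof of stability for\\ \(t\)-intersecting families of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call \(\A \subset S_n\) \(t\)-\textit{intersecting} if every two of its members take the same value at \(t\) or more points. For fixed \(t\) and large \(n\), Ellis determined the largest such families that lie in no coset of the stabilizer of \(t\) points: they are the double translates of one explicit family, of size \((1-1/e+o(1))(n-t)!\). We give a short, self-contained proof of this theorem, of the rough stability theorem behind it, and of its analogue for the alternating group. Earlier proofs depend on representation theory, on hypercontractivity, or on the spread lemma of Alweiss, Lovett, Wu and Zhang. We follow the spread approximation scheme of Kupavskii and Zakharov, but with a homogeneity parameter so close to \(1\) that four terms of the inclusion--exclusion formula can take the place of the spread lemma.
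\end{abstract}

\section{Introduction}
Let \(S_n\) be the group of permutations of \([n]=\{1,\ldots,n\}\). We call \(\A \subset S_n\) \(t\)-\textit{intersecting} if for all \(\sigma,\pi \in \A\), the equation \(\sigma(i)=\pi(i)\) has at least \(t\) solutions. The obvious examples are the \(t\)-\textit{cosets}, obtained by prescribing the images of \(t\) points; each has \((n-t)!\) members. Ellis, Friedgut and Pilpel \cite{efp} showed that no \(t\)-intersecting family is larger when \(n\) is large in terms of \(t\), as had been conjectured by Deza and Frankl \cite{dezafrankl}.

Ellis \cite{ellis} went on to prove two stability theorems. The rough one says that a \(t\)-intersecting family of size \(\Omega((n-t)!)\) has only \(O((n-t-1)!)\) members outside some \(t\)-coset. The exact one, which is the main theorem of \cite{ellis}, says that for large \(n\), the largest \(t\)-intersecting families lying in no \(t\)-coset are
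\begin{equation}\label{eq:D}
\begin{split}
\D = {} & \{\sigma \in S_n:\ \sigma \text{ fixes } 1,\ldots,t \text{ and some } j>t+1\}\\
& \cup \{(i\ \ t+1):\ i \in [t]\}
\end{split}
\end{equation}
and its \textit{double translates} \(\pi\D\tau\), where \(\pi,\tau \in S_n\). This is the counterpart for permutations of the theorems of Hilton and Milner \cite{hm} and Frankl \cite{frankl} on families of sets. For \(t=1\) it was conjectured by Cameron and Ku \cite{cameronku} and proved in \cite{ellisck}. The purpose of this paper is to prove both stability theorems from scratch, by counting.

The argument in \cite{ellis} combines the spectral results of \cite{efp} with the character theory of \(S_n\) and an isoperimetric inequality. Several other approaches have since been found. Ellis and Lifshitz \cite{el} strengthened the rough theorem using juntas, still with the help of representation theory. Keller, Lifshitz, Minzer and Sheinfeld \cite{klms} obtained stability for \(t \leq cn\) using hypercontractivity. Kupavskii and Zakharov \cite{kz} introduced a combinatorial method, \textit{spread approximation}, whose main input is the spread lemma from the work of Alweiss, Lovett, Wu and Zhang \cite{alwz} on sunflowers. Refinements of that method have given a complete intersection theorem for large \(n\), due to Keller, Kupavskii, Lifshitz and Sheinfeld \cite{kkls}, and Ellis's exact theorem for all \(n \geq 400t\), due to Wen and Lv \cite{wl}. We keep \(t\) fixed, as in \cite{ellis}, and do not recover these wider ranges.

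The simplest earlier route known to us is that of \cite{kz}. One covers almost all of \(\A\) by pieces, each of which is pseudorandom inside some coset, and shows that the partial permutations defining the cosets are themselves \(t\)-intersecting. The difficulty lies in the second step, where one must find members of two given pieces that have no agreements beyond the forced ones. This is the job of the spread lemma in \cite{kz}; the corresponding step in \cite{el} uses representation theory. We observe that for permutations, the first three moments of the number of agreements are enough, provided that `pseudorandom' is defined with a constant close to \(1\).

This observation (Lemma \ref{lemma:disjoint}) is our contribution, and to our knowledge it is new. The surrounding ideas are not. The covering scheme is taken from \cite{kz}, and the maximization that produces the pieces appears in \cite{kz,klms}. Families whose density can hardly be raised by restriction were already used in \cite{el}. The count that ends the proof of Theorem \ref{thm:rough} is a standard one, in the spirit of \cite{ekr,frankl}. The passage from rough to exact stability follows \cite{ellis}, though a better error term lets us drop the last part of the argument given there.

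In the final section we obtain the corresponding theorem of \cite{ellis} for the alternating group \(A_n\). Nothing from the papers above is assumed in any of the proofs. In particular the Deza--Frankl conjecture, with its case of equality, comes out as a consequence.

\section{Background}
We identify \(\sigma \in S_n\) with the set \(\{(i,\sigma(i)): i \in [n]\}\) of \textit{cells} of the square \([n]^2\), so that \(\sigma\) and \(\pi\) agree at exactly \(|\sigma \cap \pi|\) points. A \textit{matching} is a set of cells, possibly empty, no two of which share a row or a column. For \(\F \subset S_n\) and a set of cells \(P\), put
\[\F[P]=\{\sigma \in \F:\ P \subset \sigma\}.\]
If \(P\) is a matching then \(|S_n[P]|=(n-|P|)!\), and otherwise \(S_n[P]\) is empty. The \(t\)-cosets are the families \(S_n[T]\) with \(T\) a matching of size \(t\). A double translation just permutes the rows and the columns of the square, so it preserves the sizes of intersections and takes \(t\)-cosets to \(t\)-cosets. Asymptotic notation refers to \(n \to \infty\), with all other parameters fixed.

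\subsection*{Background on inclusion--exclusion}
The number \(d_m\) of derangements of \(m\) points satisfies \(d_m=(1/e+o(1))m!\). We also need one of Bonferroni's inequalities: if \(Y\) is a bounded random variable with non-negative integer values, then
\begin{equation}\label{eq:bonferroni}
\Pr(Y=0) \geq 1-\Ex Y+\Ex\binom{Y}{2}-\Ex\binom{Y}{3}.
\end{equation}
Indeed, \(1-y+\binom{y}{2}-\binom{y}{3}=-(y-1)(y-2)(y-3)/6\), which equals \(1\) at \(y=0\) and is at most \(0\) at every positive integer.

\subsection*{Background on densities in cosets}
Throughout the paper, \(\lambda=11/10\).

\begin{definition}
A {\em peak} of a non-empty family \(\F \subset S_n\) is a matching \(P\) which maximizes
\[w(P)=\lambda^{-|P|}\,\frac{|\F[P]|}{(n-|P|)!}.\]
\end{definition}

Thus we look for a coset in which \(\F\) is dense, paying a factor of \(\lambda\) for each prescribed cell. The next lemma is essentially from \cite{kz}.

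\begin{lemma}\label{lemma:peak}
Let \(P\) be a peak of \(\F\).
\begin{enumerate}
\item[(i)] The family \(\F[P]\) is non-empty, and \(|\F| \leq \lambda^{-|P|}n!\).
\item[(ii)] If \(\sigma\) is uniformly distributed on \(\F[P]\), and \(R\) is a set of \(r \leq n-|P|\) cells, then
\[\Pr(R \subset \sigma \setminus P) \leq \lambda^{r}\,\frac{(n-|P|-r)!}{(n-|P|)!}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \(0<|\F|/n!=w(\emptyset) \leq w(P) \leq \lambda^{-|P|}\). In (ii), the probability is zero unless \(R\) is disjoint from \(P\) and \(P \cup R\) is a matching. In that case it equals \(|\F[P \cup R]|/|\F[P]|\), and the bound is a rearrangement of \(w(P \cup R) \leq w(P)\).
\end{proof}

\section{Stability}
We begin with rough stability. The case \(k=t+1\) of the following gives the theorem of \cite{ellis}; such an error term for every \(k\) was first obtained in \cite{el}.

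\begin{theorem}\label{thm:rough}
Fix \(t,k \in \mathbb{N}\) and \(c>0\), and let \(n\) be sufficiently large. For every \(t\)-intersecting \(\A \subset S_n\) with \(|\A| \geq c(n-t)!\), there is a \(t\)-coset \(\C\) with \(|\A \setminus \C| \leq (n-k)!\).
\end{theorem}

The heart of the proof is a statement about two arbitrary families.

\begin{lemma}\label{lemma:disjoint}
Let \(P\) and \(Q\) be peaks of non-empty families \(\F,\G \subset S_n\) respectively, with \(|P|,|Q| \leq n/100-2\). Then there are \(\sigma \in \F\) and \(\pi \in \G\) such that \(\sigma \cap \pi=P \cap Q\).
\end{lemma}

Here is the idea. If \(Y\) counts the agreements of two uniformly random permutations, the right-hand side of (\ref{eq:bonferroni}) is \(1-1+\frac12-\frac16=\frac13\), so there is room for error. For random members of \(\F[P]\) and \(\G[Q]\), Lemma \ref{lemma:peak} bounds the two negative terms directly. It also controls the positive term, because a distribution which is nowhere much larger than uniform must be close to uniform.

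\begin{proof}[Proof of Lemma \ref{lemma:disjoint}]
Choose \(\sigma \in \F[P]\) and \(\pi \in \G[Q]\) uniformly and independently. Put \(\sigma'=\sigma \setminus P\), \(\pi'=\pi \setminus Q\) and \(Y=|\sigma' \cap \pi'|\). For a set of cells \(R\), write
\[f(R)=\Pr(R \subset \sigma'),\qquad g(R)=\Pr(R \subset \pi').\]
Let \(a=\lambda/0.99=10/9\). Both \(n-|P|-2\) and \(n-|Q|-2\) are at least \(0.99n\), so Lemma \ref{lemma:peak}(ii) gives
\begin{equation}\label{eq:flat}
f(R),\,g(R) \leq (a/n)^{|R|} \qquad \text{whenever } |R| \leq 3.
\end{equation}
Counting the \(r\)-element subsets of \(\sigma'\), of \(\pi'\) and of \(\sigma' \cap \pi'\), we have
\begin{gather*}
\sum_{|R|=r}f(R)=\binom{n-|P|}{r},\qquad \sum_{|R|=r}g(R)=\binom{n-|Q|}{r},\\
\Ex\binom{Y}{r}=\sum_{|R|=r}f(R)g(R).
\end{gather*}
Hence, for \(r \leq 3\),
\[\Ex\binom{Y}{r} \leq \left(\frac{a}{n}\right)^{r}\binom{n}{r} \leq \frac{a^r}{r!}.\]
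For a lower bound when \(r=2\), let \(b=(a/n)^2\). By (\ref{eq:flat}), every pair of cells \(R\) satisfies \((b-f(R))(b-g(R)) \geq 0\), that is,
\[f(R)g(R) \geq b\,(f(R)+g(R))-b^2.\]
There are at most \(n^4/2\) pairs of cells, and each of \(f\) and \(g\) has sum at least \((0.99n)^2/2\) over them. Therefore
\[\Ex\binom{Y}{2} \geq b\,(0.99n)^2-\frac{b^2n^4}{2}=\lambda^2-\frac{a^4}{2}.\]
Substituting into (\ref{eq:bonferroni}),
\begin{align*}
\Pr(Y=0) & \geq 1-a+\lambda^2-\frac{a^4}{2}-\frac{a^3}{6}\\
& > 1-1.112+1.21-0.763-0.229>\frac{1}{10}.
\end{align*}
On the other hand, by (\ref{eq:flat}) for single cells, the probability that \(\sigma'\) meets \(Q\) or \(\pi'\) meets \(P\) is at most \((|P|+|Q|)a/n \leq a/50<1/10\). So for some choice of \(\sigma\) and \(\pi\), the sets \(\sigma' \cap \pi'\), \(\sigma' \cap Q\) and \(P \cap \pi'\) are all empty, and then \(\sigma \cap \pi=P \cap Q\).
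\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Let \(q=\lceil (\log n)^2 \rceil\). Let \(\PP\) consist of all matchings of size at most \(q\) that are peaks of non-empty subfamilies of \(\A\). Since \(\A\) is \(t\)-intersecting and \(q \leq n/100-2\), Lemma \ref{lemma:disjoint} shows that
\begin{equation}\label{eq:peaksintersect}
|P \cap Q| \geq t \qquad \text{for all } P,Q \in \PP, \text{ distinct or not.}
\end{equation}

Let \(\A_0\) be the set of permutations in \(\A\) that contain no member of \(\PP\). If \(\A_0\) is non-empty, then a peak of \(\A_0\) is contained in some member of \(\A_0\). It is therefore not in \(\PP\), so it has more than \(q\) cells. By Lemma \ref{lemma:peak}(i), it follows that \(|\A_0| \leq \lambda^{-q}n!\). As \(\lambda^{-q}\) decays faster than any power of \(n\), we have
\[|\A_0| \leq (n-k)! \qquad \text{and} \qquad |\A_0|=o((n-t)!).\]
In particular \(\A_0 \neq \A\), so \(\PP\) is non-empty. If some set \(T\) of \(t\) cells lies in every member of \(\PP\), then \(\C=S_n[T]\) contains \(\A \setminus \A_0\), and we are done.

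Suppose there is no such set. Fix \(P_0 \in \PP\), and for each \(t\)-element subset \(T\) of \(P_0\), choose \(Q_T \in \PP\) with \(T \not\subset Q_T\). By (\ref{eq:peaksintersect}), any \(P \in \PP\) contains one of these subsets \(T\). Since \(|P \cap Q_T| \geq t>|T \cap Q_T|\), it also contains a cell \(x \in Q_T \setminus T\). Thus every member of \(\A \setminus \A_0\) contains one of at most \(q^{t+1}\) sets \(T \cup \{x\}\), each of size \(t+1\). This gives
\[|\A| \leq q^{t+1}(n-t-1)!+|\A_0|=o((n-t)!),\]
a contradiction.
\end{proof}

We turn to exact stability. From now on, write \(m=n-t\) and
\begin{align*}
\C & =\{\sigma \in S_n:\ \sigma \text{ fixes } 1,\ldots,t\},\\
\E & =\{\sigma \in \C:\ \sigma \text{ fixes some } j>t+1\},
\end{align*}
so that the family \(\D\) in (\ref{eq:D}) consists of \(\E\) and \(t\) transpositions. A member of \(\C \setminus \E\) either deranges \(\{t+1,\ldots,n\}\), or fixes \(t+1\) and deranges the larger points. Hence \(|\E|=m!-d_m-d_{m-1}\).

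For large \(n\), the family \(\D\) is \(t\)-intersecting: a member of \(\E\) agrees with \((i\ \ t+1)\) on \([t] \setminus \{i\}\) and at some \(j>t+1\), and the other cases are clear. It lies in no \(t\)-coset, because \(\D \not\subset \C\), while any other \(t\)-coset contains at most \((m-1)!<|\E|\) members of \(\C\).

\begin{theorem}[Ellis \cite{ellis}]\label{thm:exact}
Fix \(t \in \mathbb{N}\), and let \(n\) be sufficiently large. Every \(t\)-intersecting family \(\A \subset S_n\) that lies in no \(t\)-coset satisfies
\[|\A| \leq |\D|=(n-t)!-d_{n-t}-d_{n-t-1}+t=(1-1/e+o(1))(n-t)!,\]
with equality if and only if \(\A=\pi\D\tau\) for some \(\pi,\tau \in S_n\).
\end{theorem}

\begin{proof}
Assume that \(|\A| \geq |\D|\). It is enough to show that some double translate of \(\A\) is contained in \(\D\). Apply Theorem \ref{thm:rough} with \(c=1/2\) and \(k=t+2\). After a double translation, we have
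\begin{equation}\label{eq:close}
|\A \setminus \C| \leq (m-2)!,
\end{equation}
and therefore \(|\A \cap \C| \geq (1-1/e-o(1))m!>m!/2\). Let \(K\) be the square \(\{t+1,\ldots,n\}^2\).

First, every \(\rho \in \A \setminus \C\) moves exactly one point of \([t]\). For if it moved two or more, then each member of \(\A \cap \C\) would contain two of the at most \(m\) cells of \(\rho \cap K\), giving
\begin{equation}\label{eq:half}
|\A \cap \C| \leq \binom{m}{2}(m-2)!=m!/2.
\end{equation}

By hypothesis, there is some \(\rho_0 \in \A \setminus \C\). Conjugating by a permutation of \([t]\), we may assume that the point of \([t]\) which it moves is \(1\). Then \(\rho_0\) consists of the cells \((i,i)\) for \(2 \leq i \leq t\), two cells \((1,y)\) and \((x,1)\) with \(x,y>t\), and a matching of \(K\) missing only row \(x\) and column \(y\). By permuting the last \(m\) rows and the last \(m\) columns, we may assume that \(\rho_0=(1\ \ t+1)\). Both operations preserve \(\C\). A member of \(\C\) agrees with \(\rho_0\) at only \(t-1\) points of \([t+1]\), so we now have \(\A \cap \C \subset \E\).

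\medskip
\noindent\textit{Claim:} Every \(\rho \in \A \setminus \C\) fixes all the points \(j>t+1\).

\medskip
\noindent\textit{Proof of Claim:} Suppose that \(\rho(j) \neq j\) for some \(j>t+1\), and let \(J=\{t+1,\ldots,n\} \setminus \{j\}\). Extend the matching \(\rho \cap J^2\) to a permutation \(\mu\) of \(J\). Consider the \(d_{m-1}\) permutations \(\sigma\) that fix \(1,\ldots,t\) and \(j\), and differ from \(\mu\) at every point of \(J\). They all belong to \(\E\). None of them agrees with \(\rho\) at \(j\), or at a point of \(J\). So each agrees with \(\rho\) at only \(t-1\) points, and is not in \(\A\). By (\ref{eq:close}),
\[|\A| \leq |\E|-d_{m-1}+(m-2)!<|\E|.\]
This contradicts \(|\A| \geq |\D|\), and proves the claim.

\medskip
A member of \(\A \setminus \C\) thus moves one point \(i \in [t]\), and no other point except \(t+1\). It must be the transposition \((i\ \ t+1)\). Hence \(\A \subset \D\), as required.
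\end{proof}

\noindent\textit{Remark:} Since \(|\D|<(n-t)!\), it follows that for large \(n\) the \(t\)-cosets are the only \(t\)-intersecting families of size at least \((n-t)!\).

\section{The Alternating Group}
Theorem \ref{thm:rough} applies to subfamilies of \(A_n\) as it stands, so here we only have to keep track of signs. By a \(t\)-coset of \(A_n\) we mean the set of even members of a \(t\)-coset of \(S_n\).

Let \(d_m^{+}\) and \(d_m^{-}\) count the even and the odd derangements of \(m\) points. Their difference is the determinant of the \(m \times m\) matrix with zeros on the diagonal and ones elsewhere, which is \((-1)^{m-1}(m-1)\). So both are \((1/(2e)+o(1))m!\).

Let \(\D^{-}\) and \(\E^{-}\) be the sets of odd members of \(\D\) and \(\E\). Put \(\theta=(n-1\ \ n)\) and \(\B=\theta\D^{-} \subset A_n\); this is the extremal family of \cite{ellis}. With \(m=n-t\) as before,
\[|\B|=m!/2-d^{-}_{m}-d^{-}_{m-1}+t=(1-1/e+o(1))\,m!/2.\]
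For large \(n\), the family \(\D^{-}\) is \(t\)-intersecting and lies in no \(t\)-coset, for the same reasons as \(\D\). The same is therefore true of \(\B\).

\begin{theorem}[Ellis \cite{ellis}]\label{thm:alternating}
Fix \(t \in \mathbb{N}\), and let \(n\) be sufficiently large. Every \(t\)-intersecting family \(\A \subset A_n\) that lies in no \(t\)-coset of \(A_n\) satisfies \(|\A| \leq |\B|\), with equality if and only if \(\A=\pi\B\tau\) for some \(\pi,\tau \in A_n\).
\end{theorem}

\begin{proof}
Assume that \(|\A| \geq |\B|=|\D^{-}|\). We run the proof of Theorem \ref{thm:exact}, allowing double translations by arbitrary elements of \(S_n\). At every stage, all the members of \(\A\) have the same sign.

Theorem \ref{thm:rough}, now with \(c=1/4\), gives (\ref{eq:close}), and hence \(|\A \cap \C|>m!/4\). Two cells of a matching in \(K\) lie in exactly \((m-2)!/2\) members of \(\C\) of each sign, so the bound in (\ref{eq:half}) becomes \(m!/4\). Thus each member of \(\A \setminus \C\) again moves exactly one point of \([t]\), and we may arrange that \((1\ \ t+1) \in \A\). Now all the members of \(\A\) are odd, and \(\A \cap \C \subset \E^{-}\).

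The permutations excluded in the proof of the Claim are those of the form \(\mu\delta\), where \(\delta\) is a derangement of \(J\), and both factors fix the points outside \(J\). At least \(\min(d^{+}_{m-1},d^{-}_{m-1})\) of them are odd. This number exceeds \((m-2)!\), so a failure of the Claim would give \(|\A|<|\E^{-}|\). The Claim therefore holds, whence \(\A \subset \D^{-}\) and so \(\A=\D^{-}\).

Undoing the translations, the original family is \(\pi\D^{-}\tau\) for some \(\pi,\tau \in S_n\), which must have opposite signs. Since \(\theta\D^{-}\theta=\D^{-}\), we may replace \((\pi,\tau)\) by \((\pi\theta,\theta\tau)\) if necessary, so that \(\pi\) is odd and \(\tau\) is even. The family is then \((\pi\theta)\B\tau\), with \(\pi\theta,\tau \in A_n\).
\end{proof}

In particular, for large \(n\) a \(t\)-intersecting family in \(A_n\) has at most \((n-t)!/2\) members, and only the \(t\)-cosets of \(A_n\) attain this bound.

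\end{document}
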